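\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\def\R{\mathbb R}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\H{\mathcal H}

\title{A self-affine construction for the tripod packing problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
    We prove that for every $n$ there are at least $cn^{1.56}$ pairwise disjoint tripods with apexes in the grid $[n]^3$, where $c>0$ is an absolute constant. This improves the lower bound $n^{1.546}$ of Gowers and Long for Stein's tripod packing problem.
\end{abstract}

\maketitle

\section{Introduction}

The following packing problem goes back to Stein \cite{stein} and Hamaker--Stein \cite{hamaker}. The \emph{tripod} with apex $p\in\R^3$ is the union of the three closed rays which start at $p$ and point in the positive coordinate directions. What is the largest number $T(n)$ of pairwise disjoint tripods with apexes in $[n]^3$? Two tripods are disjoint exactly when their apexes are \emph{$2$-comparable}, meaning that one of them is strictly smaller than the other in at least two coordinates. Two such points cannot agree in two coordinates, so $T(n)\le n^2$. For a lower bound, let $n=m^2$ and identify $[n]$ with $[m]^2$ in lexicographic order. The $m^3$ triples $((u,v),(u,w),(v,w))$ are then pairwise $2$-comparable, so $T(n)\ge n^{3/2}$ for square $n$.

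Neither estimate is sharp. Tiskin \cite{tiskin} showed that $T(n)=o(n^2)$, and an argument of Loh \cite{loh}, combined with Fox's bound for the triangle removal lemma \cite{fox}, gives $T(n)\le n^2/\exp(\Omega(\log^* n))$. In the other direction, lexicographic products show that $T(mn)\ge T(m)T(n)$, so any good finite example gives a lower bound on the exponent. Such examples have been studied by hand and by computer, see \cite{steinszabo}, \cite{tiskin} and \cite{ostergard}. The best lower bound we know of in the literature has exponent $1.546$ and is due to Gowers and Long \cite{gowerslong}. The function $T(n)$ also counts the filled cells of a largest monotonic matrix \cite{steinszabo}, and it appears in Tur\'an-type problems for triangles in convex position \cite{aronov}.

Gowers and Long replace the points of the grid by boxes of different shapes. Cut the unit interval into consecutive intervals $I_1,I_2,I_3$ of lengths $x,1-2x,x$, and take the five boxes $I_i\times I_j\times I_k$ with
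\begin{equation}\label{eq:five}
(i,j,k)\in\{(1,1,1),\ (3,3,3),\ (1,2,3),\ (2,3,1),\ (3,1,2)\}.
\end{equation}
Points of different boxes are $2$-comparable, and this remains true if each box is repeatedly replaced by an affine copy of the whole picture. The resulting exponent $\tau$ solves $2x^{\tau}+3(x^2(1-2x))^{\tau/3}=1$, and $x\approx 0.42$ gives $\tau\approx1.546$.

Here we show that a recursion with two kinds of pieces does better.

\begin{theorem}\label{thm:main}
    There is a constant $c>0$ such that $T(n)\ge cn^{1.56}$ for every $n\ge1$.
\end{theorem}

Theorem \ref{thm:main} does not determine the order of growth of $T(n)$. That problem remains open, and we do not claim that $1.56$ is the true exponent. The theorem does carry over to the problems in which $2$-comparable sets serve as examples. For instance, by a standard correspondence it gives $3$-edge-coloured tournaments on $N$ vertices in which every directed path that misses a colour has $O(N^{0.642})$ vertices. Indeed, direct each pair of triples towards the one that is larger in two coordinates, and colour the edge with a coordinate so that the other two increase. The $i$-th coordinate then increases along every directed path that misses colour $i$.

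The proof occupies the next section. It rests on the observation that \eqref{eq:five} leaves one corner empty in each of its three coordinate projections. Once the five boxes have been replaced by smaller configurations, the empty corners of two neighbouring boxes can be lined up, and this makes room for a thin new box between them. We add six boxes in this way. The enlarged configuration again has empty corners, so the gain can be collected at every scale. The passage from boxes to grid points and the five starting boxes are due to Gowers and Long. The six additional boxes and the recursion which keeps track of the corners are the new ingredients.

\section{Proof}

It will be convenient to work in the unit cube, following \cite{gowerslong}. Indices of coordinates are taken modulo $3$. Two points which differ in all three coordinates are always $2$-comparable. Therefore $p,q\in\R^3$ are $2$-comparable if and only if
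\begin{equation}\label{eq:comp}
(p_{i+1}-q_{i+1})(p_{i-1}-q_{i-1})>0\quad\text{for every $i$ with } p_i=q_i .
\end{equation}

By a \emph{box} we mean a product $B=I_1\times I_2\times I_3$, where each side $I_i\subset(0,1)$ is a non-empty finite union of open intervals. We write $|I_i|$ for the total length of a side and $|B|$ for the volume of $B$. A \emph{packing} is a finite family $\F$ of boxes such that any two points taken from different boxes are $2$-comparable. A \emph{point of $\F$} is a point of one of its boxes. Fix $\alpha=0.52$, so that $3\alpha=1.56$, and define the \emph{weight} of a packing by
\[
w(\F)=\sum_{B\in\F}|B|^{\alpha}.
\]

Fix also the constants
\[
a=0.325,\qquad b=0.42,\qquad \theta=0.48 .
\]
We say that a packing has \emph{type I} if each of its points $x$ satisfies
\[
x_i<a\ \Longrightarrow\ x_{i+1}<\theta\qquad\text{for } i=1,2,3,
\]
and that it has \emph{type II} if each of its points $x$ satisfies
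\[
x_1<\theta\ \Longrightarrow\ x_2<1-b\qquad\text{and}\qquad x_2<b\ \Longrightarrow\ x_3<1-\theta .
\]
Each of these implications says that one corner of a coordinate projection is empty.

We deduce Theorem \ref{thm:main} from two lemmas. The first is essentially due to Gowers and Long \cite{gowerslong}. We include a proof because our boxes are slightly more general than theirs.

\begin{lemma}\label{lem1}
    If some packing has weight greater than $1$, then there is $c>0$ such that $T(n)\ge cn^{3\alpha}$ for all $n\ge1$.
\end{lemma}

\begin{lemma}\label{lem2}
    Let $\F$ be a packing of type I and let $\G$ be a packing of type II. Then there are a packing $\F'$ of type I and a packing $\G'$ of type II with
    \begin{align*}
    w(\F')&\ge 0.5576\,w(\F)+0.4446\,w(\G),\\
    w(\G')&\ge 0.5422\,w(\F)+0.4559\,w(\G).
    \end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
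    The packing which consists of the single box $(1/2,1)^3$ has both types. Take it as $\F_0$ and as $\G_0$, and let $\F_{m+1},\G_{m+1}$ be the packings obtained from $\F_m,\G_m$ by Lemma \ref{lem2}. Suppose that $w(\F_m)\ge t$ and $w(\G_m)\ge0.996\,t$ for some $t>0$. Then
    \begin{align*}
    w(\F_{m+1})&\ge(0.5576+0.4446\cdot0.996)\,t\ge 1.0002\,t,\\
    w(\G_{m+1})&\ge(0.5422+0.4559\cdot0.996)\,t\ge 0.996\cdot1.0002\,t .
    \end{align*}
    By induction, $w(\F_m)\ge 8^{-\alpha}\cdot 1.0002^m$. This exceeds $1$ for large $m$, so Lemma \ref{lem1} applies.
\end{proof}

Both lemmas use the following way of rescaling a packing. For a side $I$, let $\varphi_I$ be the increasing piecewise affine map with slope $|I|$ which takes $(0,1)$, with finitely many points removed, bijectively onto $I$. Given a box $B=I_1\times I_2\times I_3$ and a packing $\F$, the \emph{copy of $\F$ in $B$} is the family of images of the boxes of $\F$ under $\varphi_{I_1}\times\varphi_{I_2}\times\varphi_{I_3}$. This map preserves the order in each coordinate and multiplies volumes by $|B|$. Hence the copy is a packing of weight $|B|^\alpha w(\F)$. Permutations of the coordinates and the reflection
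\[
(x_1,x_2,x_3)\mapsto(1-x_3,\,1-x_2,\,1-x_1)
\]
also take packings to packings, and they preserve weight.

\begin{proof}[Proof of Lemma \ref{lem1}]
    For packings $\F$ and $\G$, let $\F\circ\G$ be the union of the copies of $\G$ in all boxes of $\F$. This is a packing of weight $w(\F)w(\G)$. Its boxes correspond to pairs of boxes of $\F$ and $\G$, and the lengths of their sides multiply.

    Let $\F$ have $K$ boxes and weight $Z>1$, and choose $m$ with $Z^m>(m+1)^K$. In the $m$-fold product $\F\circ\dots\circ\F$, the side lengths of a box depend only on how many times each box of $\F$ was used. So at most $(m+1)^K$ triples of side lengths occur, and the boxes with one of these triples $(\lambda_1,\lambda_2,\lambda_3)$ form a packing $\H$ of weight greater than $1$. If $\H$ has $N$ boxes and $\lambda=\lambda_1\lambda_2\lambda_3$, this means that $N\lambda^\alpha>1$. The boxes of a packing are disjoint, so $N\lambda\le1$, and it follows that $\lambda<1$.

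    The product of $\H$ with its two cyclic shifts has $N^3$ boxes, all of whose sides have length $\lambda$. Given $n$, choose $k\ge0$ with $\lambda^{-k}\le n<\lambda^{-k-1}$. The $k$-th power of the last packing has
    \[
    N^{3k}\ge\lambda^{-3\alpha k}\ge(\lambda n)^{3\alpha}
    \]
    boxes, and all their sides have length $\lambda^k\ge1/n$.

    Let $X_1,X_2,X_3$ be independent samples, each consisting of $n$ independent uniform points of $(0,1)$. Each box meets $X_1\times X_2\times X_3$ with probability at least $(1-e^{-1})^3>1/4$. Fix samples for which at least a quarter of the boxes are met, and pick one point of $X_1\times X_2\times X_3$ in each of these boxes. The chosen points are pairwise $2$-comparable. Embedding each $X_i$ in $[n]$ in increasing order, we get $T(n)\ge\frac14(\lambda n)^{3\alpha}$.
\end{proof}

We now describe the configuration behind Lemma \ref{lem2}. It depends on positive numbers $h_i^-,e_i^-,s_i,e_i^+,h_i^+$ with sum $1$, given for each $i=1,2,3$. Cut the $i$-th copy of $(0,1)$ into seven consecutive open intervals of lengths
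\[
\theta h_i^-,\quad e_i^-,\quad (1-\theta)h_i^-,\quad s_i,\quad (1-\theta)h_i^+,\quad e_i^+,\quad \theta h_i^+ .
\]
Let $E_i^-$, $S_i$ and $E_i^+$ be the second, fourth and sixth intervals. Let $H_i^-$ be the union of the first and third, and let $H_i^+$ be the union of the fifth and seventh. Thus $|H_i^\pm|=h_i^\pm$, and $E_i^\pm$ is a gap in $H_i^\pm$. Further, put
\[
A_i^-=(0,\,ah_i^-),\qquad A_i^+=(1-ah_i^+,\,1).
\]
Since $a<\theta$, we have $A_i^\pm\subset H_i^\pm$. Finally, let $S_i^-$ and $S_i^+$ be the initial and final open subintervals of $S_i$ of length $bs_i$. They are disjoint because $b<1/2$.

Define eleven boxes as follows. In the last three lines $i=1,2,3$, and the factors are listed in the order $x_{i-1},x_i,x_{i+1}$.
\begin{align*}
Q^\pm&=H_1^\pm\times H_2^\pm\times H_3^\pm,\\
R_i&=H_{i-1}^-\times S_i\times H_{i+1}^+,\\
N_i^-&=A_{i-1}^-\times E_i^-\times S_{i+1}^+,\\
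N_i^+&=S_{i-1}^-\times E_i^+\times A_{i+1}^+ .
\end{align*}
The boxes $Q^\pm$ and $R_i$ follow the pattern \eqref{eq:five}, and the $N_i^\pm$ are the six new ones. These eleven boxes do not form a packing. We will see that they give one after suitable packings have been placed inside them.

\begin{proof}[Proof of Lemma \ref{lem2}]
    Let $\H$ be the union of the following packings:
    \begin{itemize}
        \item the copies of $\F$ in $Q^-$ and in the six boxes $N_i^\pm$;
        \item the copy in $Q^+$ of the reflection of $\F$;
        \item for each $i$, the copy of $\G$ in $R_i$, with the coordinates $1,2,3$ of $\G$ placed in positions $i-1,i,i+1$.
    \end{itemize}
    Every point of the reflection of $\F$ satisfies $x_i>1-a\Rightarrow x_{i-1}>1-\theta$. The gap $E_i^-$ has a fraction $\theta$ of $H_i^-$ to its left, and the gap $E_i^+$ has a fraction $\theta$ of $H_i^+$ to its right. So the definitions of the two types give the following four facts about a point $x$ of $\H$, for every $i$.
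    \begin{enumerate}
        \item[(a)] If $x\in Q^-$ and $x_i\in A_i^-$, then $x_{i+1}$ is to the left of $E_{i+1}^-$.
        \item[(b)] If $x\in Q^+$ and $x_i\in A_i^+$, then $x_{i-1}$ is to the right of $E_{i-1}^+$.
        \item[(c)] If $x\in R_i$ and $x_i\in S_i^+$, then $x_{i-1}$ is to the right of $E_{i-1}^-$.
        \item[(d)] If $x\in R_i$ and $x_i\in S_i^-$, then $x_{i+1}$ is to the left of $E_{i+1}^+$.
    \end{enumerate}

    We claim that $\H$ is a packing. Each of the eleven copies is a packing, so it is enough to check \eqref{eq:comp} for two points from different copies. Suppose that both points have $i$-th coordinate $t$. There are four cases, and we use throughout that $i+2\equiv i-1$.
    \begin{itemize}
        \item Let $t\in E_i^-$ or $t\in E_i^+$. Only one of the eleven boxes meets the plane $x_i=t$, so there is nothing to check.

        \item Let $t\in H_i^-$. The plane $x_i=t$ meets $Q^-$ and $R_{i+1}$. It also meets $N_{i+1}^-$ if $t\in A_i^-$, and it meets no other box. For points of $Q^-$, $N_{i+1}^-$ and $R_{i+1}$, the pair $(x_{i+1},x_{i-1})$ lies respectively in
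        \[
        H_{i+1}^-\times H_{i-1}^-,\qquad E_{i+1}^-\times S_{i-1}^+,\qquad S_{i+1}\times H_{i-1}^+ .
        \]
        Both coordinates strictly increase along this list. The only comparison which does not follow from the order of the intervals is that of $x_{i+1}$ between $Q^-$ and $N_{i+1}^-$. It is needed only for $t\in A_i^-$, and then it is given by (a).

        \item Let $t\in H_i^+$. The plane meets $R_{i-1}$ and $Q^+$. It also meets $N_{i-1}^+$ if $t\in A_i^+$, and it meets no other box. For points of $R_{i-1}$, $N_{i-1}^+$ and $Q^+$, the pair $(x_{i+1},x_{i-1})$ lies respectively in
        \[
        H_{i+1}^-\times S_{i-1},\qquad S_{i+1}^-\times E_{i-1}^+,\qquad H_{i+1}^+\times H_{i-1}^+ .
        \]
        Again both coordinates strictly increase. This time we use (b) to compare $x_{i-1}$ between $N_{i-1}^+$ and $Q^+$.

        \item Let $t\in S_i$. The plane meets $R_i$, where $(x_{i+1},x_{i-1})\in H_{i+1}^+\times H_{i-1}^-$, and at most one other box. If $t\in S_i^+$, the other box is $N_{i-1}^-$, where $(x_{i+1},x_{i-1})\in A_{i+1}^-\times E_{i-1}^-$. By (c), both coordinates are smaller there than at our point of $R_i$. If $t\in S_i^-$, the other box is $N_{i+1}^+$, where $(x_{i+1},x_{i-1})\in E_{i+1}^+\times A_{i-1}^+$. By (d), both coordinates are larger there than at our point of $R_i$.
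    \end{itemize}
    This proves the claim.

    Next we locate the empty corners of $\H$. A point of $\H$ with $x_i<h_i^-+e_i^-$ belongs to one of $Q^-$, $R_{i+1}$, $N_{i+1}^-$ and $N_i^-$. In each case $x_{i+1}\in H_{i+1}^-\cup E_{i+1}^-\cup S_{i+1}$. Hence every point of $\H$ satisfies
    \begin{equation}\label{eq:corner}
    x_i<h_i^-+e_i^-\ \Longrightarrow\ x_{i+1}<1-(e_{i+1}^++h_{i+1}^+)\qquad\text{for } i=1,2,3.
    \end{equation}
    The weight of $\H$ is
    \begin{equation}\label{eq:weight}
    w(\H)=\Big(|Q^-|^\alpha+|Q^+|^\alpha+\sum_{i=1}^3\big(|N_i^-|^\alpha+|N_i^+|^\alpha\big)\Big)w(\F)+\Big(\sum_{i=1}^3|R_i|^\alpha\Big)w(\G).
    \end{equation}
    Here $|N_i^-|=ab\,h_{i-1}^-e_i^-s_{i+1}$ and $|N_i^+|=ab\,s_{i-1}e_i^+h_{i+1}^+$, with $ab=0.1365$.

    It remains to choose the lengths. Let $\F'$ and $\G'$ be the packings $\H$ given by the following parameters.
    \[
    \begin{array}{ll|ccccc}
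     & & h_i^- & e_i^- & s_i & e_i^+ & h_i^+\\ \hline
    \F' & i=1,2,3 & 0.320 & 0.005 & 0.155 & 0.007 & 0.513\\ \hline
    \G' & i=1 & 0.475 & 0.005 & 0.150 & 0.006 & 0.364\\
        & i=2 & 0.413 & 0.007 & 0.160 & 0.007 & 0.413\\
        & i=3 & 0.364 & 0.006 & 0.150 & 0.005 & 0.475
    \end{array}
    \]
    For $\F'$ we have $h_i^-+e_i^-=a$ and $e_i^++h_i^+=1-\theta$, so $\F'$ has type I by \eqref{eq:corner}. For $\G'$ we have
    \[
    h_1^-+e_1^-=\theta,\qquad e_2^++h_2^+=b,\qquad h_2^-+e_2^-=b,\qquad e_3^++h_3^+=\theta,
    \]
    so $\G'$ has type II by \eqref{eq:corner} with $i=1,2$.

    The volumes which enter \eqref{eq:weight} are listed below. Since $\alpha=13/25$, each bound $|B|^\alpha\ge u$ in the last column is the inequality $|B|^{13}\ge u^{25}$ between rational numbers.
    \[
    \begin{array}{l|l|l|c}
     & B & |B| & |B|^\alpha\ge\\ \hline
    \F' & Q^- & 0.320^3 & 0.1690\\
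        & Q^+ & 0.513^3 & 0.3529\\
        & N_1^-,N_2^-,N_3^- & 0.1365\cdot0.320\cdot0.005\cdot0.155 & 0.0047\\
        & N_1^+,N_2^+,N_3^+ & 0.1365\cdot0.513\cdot0.007\cdot0.155 & 0.0072\\
        & R_1,R_2,R_3 & 0.320\cdot0.155\cdot0.513 & 0.1482\\ \hline
    \G' & Q^-,Q^+ & 0.475\cdot0.413\cdot0.364 & 0.2534\\
        & N_1^-,N_3^+ & 0.1365\cdot0.364\cdot0.005\cdot0.160 & 0.0051\\
        & N_2^-,N_2^+ & 0.1365\cdot0.475\cdot0.007\cdot0.150 & 0.0068\\
        & N_3^-,N_1^+ & 0.1365\cdot0.413\cdot0.006\cdot0.150 & 0.0058\\
        & R_1,R_3 & 0.364\cdot0.150\cdot0.413 & 0.1391\\
        & R_2 & 0.475\cdot0.160\cdot0.475 & 0.1777
    \end{array}
    \]
    For $\F'$, the two coefficients in \eqref{eq:weight} are at least
    \[
    0.1690+0.3529+3(0.0047+0.0072)=0.5576\quad\text{and}\quad 3\cdot0.1482=0.4446 .
    \]
    For $\G'$, they are at least
    \[
    2(0.2534+0.0051+0.0068+0.0058)=0.5422\quad\text{and}\quad 2\cdot0.1391+0.1777=0.4559 .
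    \]
    These are the two inequalities of the lemma.
\end{proof}

\end{document}
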